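# Frames, Eigenspaces, and the Exceptional 3-Sasakian Quotients

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Boyer, Galicki and Piccinni on reductions of $S^{27}$ by $Sp(1)\times U(1)$. For admissible weights the quotient is a smooth 3-Sasakian 11-manifold, and for the weights $(1,1,1)$ it is the orbifold $\mathbb Z_3\backslash G_2/Sp(1)$. Smoothness follows from the dimension of one eigenspace, and the orbifold is identified by means of a Gram matrix. The same arguments apply to the 15-dimensional quotients of $S^{31}$.

## Introduction

In 1993 Kobak and Swann found that a circle reduction of the Grassmannian of oriented 4-planes in $\mathbb R^7$ gives the Wolf space $G_2/SO(4)$ divided by $\mathbb Z_3$ [KS1]. The Grassmannian is itself a reduction of $\mathbb{HP}^6$ [G], and both steps have 3-Sasakian counterparts [BGM, BGP]:

$$\begin{matrix}
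S^{27}&\overset{Sp(1)}{\Longrightarrow}&\frac{SO(7)}{SO(3)\times Sp(1)}&\overset{U(1)}{\Longrightarrow}&\mathbb Z_3\backslash G_2/Sp(1)\\
\downarrow&&\downarrow&&\downarrow\\
\mathbb{HP}^6&\overset{Sp(1)}{\Longrightarrow}&Gr_4(\mathbb R^7)&\overset{U(1)}{\Longrightarrow}&\mathbb Z_3\backslash G_2/SO(4).
\end{matrix}\tag{0.1}$$

Boyer, Galicki and Piccinni discovered that giving the circle suitable weights removes the singularities from the top row. Their main result is the following [BGP, Theorem A].

**Theorem A.** *Each non-zero $\mathbf p=(p_1,p_2,p_3)\in\mathbb Z^3$ defines an isometric action of $Sp(1)\times U(1)$ on $S^{27}$ through $Sp(7)$. Suppose that $0<p_1<p_2<p_3$ are pairwise coprime and that $\gcd(p_1\pm p_2,\,p_1\pm p_3)=1$ for all four choices of sign. Then the reduction $\mathcal M(\mathbf p)$ of $S^{27}$ is a compact smooth 3-Sasakian 11-manifold. The reductions $\mathcal Z(\mathbf p)$ of $\mathbb{CP}^{13}$ and $\mathcal O(\mathbf p)$ of $\mathbb{HP}^6$ are the orbifold leaf spaces of its fundamental foliations. Moreover, $\mathcal M(1,1,1)$ is the 3-Sasakian orbifold $\mathbb Z_3\backslash G_2/Sp(1)$.*

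The proof of smoothness in [BGP] classifies the "vertices" of the zero set of the moment map, introduces four strata, and solves the fixed point equations separately on two of them. Bisconti and Piccinni use the same equations, one pair of coordinates at a time, for 3-torus actions [BP]. For the last assertion, [BGP] needs the zero set to be $U(1)\cdot G_2$, and refers to [KS1, Lemma 5.1] for the harder inclusion.

We regard a point of the zero set as an isometric embedding $A:\mathbb H\to\mathbb R^7$ and make two observations.

- If a rotation $g$ in the circle fixes $A$ modulo $Sp(1)$, then the 4-plane $A(\mathbb H)$ lies in a single eigenspace of $g+g^{-1}$. This replaces the vertices and strata, and both arithmetic hypotheses come out of the same case. The concluding step, from equal cosines to a greatest common divisor, is that of [BGP, Lemma 2.14].
- For $\mathbf p=(1,1,1)$, a Gram matrix shows that the orbit space of $U(3)$ on the zero set is $S^6$. Since $G_2$ is transitive on $S^6$, the Kobak–Swann description of the zero set follows without solving any equations.

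In Section 1 we describe the zero set. Section 2 identifies $\mathcal M(1,1,1)$, including its metric, and Section 3 proves smoothness. In Section 4 we obtain the companion theorem of [BGP], whose letter we keep.

**Theorem D.** *Let $0\le p_1<p_2<p_3<p_4$ be integers with $\gcd(p_i\pm p_j,\,p_i\pm p_k)=1$ for all $i<j<k$ and all signs. Then the reduction $\mathcal M(\mathbf p)$ of $S^{31}$ is a compact smooth 3-Sasakian 15-manifold, and the reductions of $\mathbb{CP}^{15}$ and $\mathbb{HP}^7$ are its orbifold leaf spaces. Moreover, $\mathcal M(1,1,1,1)$ is the 3-Sasakian orbifold $\mathbb Z_2\backslash\mathrm{Spin}(7)/\mathrm{Spin}(4)$.*

The quotient $\mathcal M(1,1,1,1)$ was studied by Ornea and Piccinni [OP], who solve the moment map equations for a standard choice of three frame vectors. An equivalent reduction appears in [KS2]. Our second observation is related to the known link between Cayley planes and planes with equal Kähler angles [Gh], and to the cohomogeneity one action of $SU(3)$ on $G_2/SO(4)$ (see [CMS]).

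We use no result of [BGP], [KS1] or [OP]. We quote only the reduction theorem, the definition of the homogeneous 3-Sasakian structures, and standard facts about the octonions. The separate theorems of [BGP] on isometry groups and 2-torus quotients are not considered here.

## 1. The Level Set as a Space of Frames

Let $n=7$ or $8$, and write
$$\mathbb R^7=P_0\oplus P_1\oplus P_2\oplus P_3,\qquad \mathbb R^8=P_1\oplus P_2\oplus P_3\oplus P_4,$$
where $P_0$ is the first coordinate line and the other summands are consecutive coordinate planes. In either case we call the four summands *blocks*. The block $P_i$ has weight $p_i$, with $p_0=0$. Let $X\in\mathfrak{so}(n)$ vanish on $P_0$ and equal $p_i\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ on each plane $P_i$. The group $K=Sp(1)\times U(1)$ acts on $S^{4n-1}\subset\mathbb H^n$ by
$$(\lambda,e^{it})\cdot\mathbf u=\lambda\exp(tX)\,\mathbf u.\tag{1.1}$$

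This action is isometric and commutes with right multiplication by quaternions. So it factors through $Sp(n)$ and preserves the contact forms $\eta_q(\dot{\mathbf u})=\langle\dot{\mathbf u},\mathbf uq\rangle$, $q\in\operatorname{Im}\mathbb H$. The moment map consists of the values of these forms on the vector fields $\xi\mathbf u$, $\xi\in\operatorname{Im}\mathbb H$, and $X\mathbf u$. Let $N=N(\mathbf p)$ be its zero set, and put $\mathcal M(\mathbf p)=N/K$. We recall the reduction theorem [BGM, GL].

**Theorem 1.2.** *Let a compact group $K$ act by automorphisms on a compact 3-Sasakian manifold $\mathcal S$. Let $N$ be the zero set of the moment map, and suppose that the open subset $N^\circ\subset N$ on which $K$ acts freely is non-empty. Then $N^\circ$ is a submanifold, and $N^\circ/K$ is a 3-Sasakian manifold of dimension $\dim\mathcal S-4\dim K$ whose contact forms lift to the restrictions of those of $\mathcal S$. If $N^\circ=N$, the leaf spaces of the one- and three-dimensional fundamental foliations of $N/K$ are orbifolds, and they are the reductions of the corresponding leaf spaces of $\mathcal S$.*

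Identify $\mathbf u\in\mathbb H^n$ with the real linear map
$$A:\mathbb H\to\mathbb R^n,\qquad Ax=2\big(\langle u_1,x\rangle,\dots,\langle u_n,x\rangle\big).$$
Write $L_x,R_x$ for left and right multiplication on $\mathbb H$. The inner product of $\mathbb H^n$ becomes $\frac14\operatorname{tr}(A^TA')$, and (1.1) becomes $A\mapsto\exp(tX)AL_\lambda^{-1}$. For imaginary $\xi,q$ and $Y\in\mathfrak{so}(n)$, the vectors $\xi\mathbf u$, $\mathbf uq$, $Y\mathbf u$ become $-AL_\xi$, $-AR_q$, $YA$. Therefore
$$\eta_q(\xi\mathbf u)=-\tfrac14\operatorname{tr}(A^TA\,L_\xi R_q),\qquad \eta_q(Y\mathbf u)=\tfrac14\operatorname{tr}(A^TYA\,R_q).\tag{1.3}$$
The next lemma restates the usual description of the zero set inside the Stiefel manifold [G, BGM].

**Lemma 1.4.** *The set $N$ consists of the linear isometric embeddings $A:\mathbb H\to\mathbb R^n$ such that $A^TXA=L_a$ for some $a\in\operatorname{Im}\mathbb H$. It is non-empty.*

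**Proof.** The products $L_\xi R_q$ span the traceless symmetric operators on $\mathbb H$. So the first expression in (1.3) vanishes for all $\xi,q$ exactly when $A^TA$ is scalar, which on the unit sphere means $A^TA=1$. The skew operators are the orthogonal sum of $L_{\operatorname{Im}\mathbb H}$ and $R_{\operatorname{Im}\mathbb H}$, which gives the second condition. Sending $1,i,j,k$ to unit vectors in the four different blocks gives a point of $N$ with $a=0$. ∎

For $A\in N$ put $V=A(\mathbb H)$. The component of $XA$ tangent to $V$ is $AA^TXA=AL_a$. Hence its normal component satisfies
$$B=XA-AL_a:\mathbb H\to V^\perp,\qquad |Bx|^2=|XAx|^2-|a|^2|x|^2.\tag{1.5}$$
In particular, $V$ is $X$-invariant if and only if $XA=AL_a$. In that case $\exp(tX)A=AL_{\exp(ta)}$ for all $t$.

## 2. The Kobak–Swann Quotient

Write the octonions as $\mathbb O=\mathbb H\oplus\ell\mathbb H$, with product
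$$(x+\ell y)(a+\ell b)=(xa-b\bar y)+\ell(\bar xb+ay).$$
For $v,w\in\operatorname{Im}\mathbb O$ put $X_vw=\operatorname{Im}(wv)$, and fix a unit vector $e\in\operatorname{Im}\mathbb O$. The operator $X_e$ kills $e$ and is an orthogonal complex structure on $e^\perp\cong\mathbb C^3$. So for $\mathbf p=(1,1,1)$ we may identify $\mathbb R^7$ isometrically with $\operatorname{Im}\mathbb O$ in such a way that $X=X_e$. Our circle $U(1)$ is then the centre of $U(3)$.

The group $G_2=\operatorname{Aut}\mathbb O$ is transitive on $S^6\subset\operatorname{Im}\mathbb O$, and the stabilizer of $e$ is $SU(3)$ [HL]. Thus $U(3)=U(1)\cdot SU(3)$ and $U(1)\cap G_2=\mathbb Z_3$. The subgroup $SO(4)\subset G_2$ consists of the maps
$$\sigma(\lambda,\mu):a+\ell b\mapsto\lambda a\bar\lambda+\ell(\lambda b\bar\mu),\qquad |\lambda|=|\mu|=1.$$
The $\sigma(1,\mu)$ form the subgroup of a long root. Its centralizer, formed by the $\sigma(\lambda,1)$, is the $Sp(1)$ in $G_2/Sp(1)$.

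Recall the homogeneous 3-Sasakian structure on $G/H$, where $H$ is the connected centralizer of a long root subalgebra $\mathfrak k\cong\mathfrak{sp}(1)$ ([BGM]; see [GRS, Theorem 1.1]). Its contact forms lift to the left-invariant forms on $G$ that give the coordinates of the orthogonal projection $\mathfrak g\to\mathfrak k$, in a basis with the commutation relations of $i,j,k$.

Our base frame is $A_0x=\ell x$. For $v=a+\ell b\in\operatorname{Im}\mathbb O$, the formulas above give
$$A_0^TX_vA_0=L_a,\qquad A_0^Tv=b,\qquad \sigma(\lambda,1)A_0=A_0L_\lambda.\tag{2.1}$$
This suggests the following invariant.

**Definition 2.2.** *For $A\in N=N(1,1,1)$ let $\pi(A)=a+\ell b\in\operatorname{Im}\mathbb O$, where $L_a=A^TXA$ and $b=A^Te$.*

Since $g^{-1}X_eg=X_{g^{-1}e}$ for $g\in G_2$, Lemma 1.4 and (2.1) show that
$$gA_0\in N,\qquad \pi(gA_0)=g^{-1}e.\tag{2.3}$$

**Lemma 2.4.** *Let $A,A'\in N$ and $\pi(A)=a+\ell b$.*

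*(i) We have $|\pi(A)|=1$. If $b=0$ then $XA=AL_a$. If $b\ne0$ then $V+XV=\mathbb R^7$.*

*(ii) We have $\pi(A')=\pi(A)$ if and only if $A'\in U(3)A$.*

**Proof.** (i) Since $|Xw|^2=|w|^2-\langle e,w\rangle^2$, formula (1.5) reads
$$|Bx|^2=(1-|a|^2)|x|^2-\langle b,x\rangle^2.$$
The minimum over unit vectors $x$ is $1-|a|^2-|b|^2$. It is zero, because $B$ maps a 4-dimensional space to a 3-dimensional one. Thus $|Bx|^2=|b|^2|x|^2-\langle b,x\rangle^2$. If $b=0$ then $B=0$. Otherwise $\ker B=\mathbb Rb$, and $B$ maps onto $V^\perp$.

(ii) The map $\pi$ is $U(3)$-invariant, since $U(3)$ fixes $e$ and commutes with $X$. For the converse, write $Ax=\langle b,x\rangle e+Cx$ with $Cx\in\mathbb C^3$. Then
$$\langle Cx,Cy\rangle=\langle x,y\rangle-\langle b,x\rangle\langle b,y\rangle,\qquad \langle XCx,Cy\rangle=\langle ax,y\rangle.$$
So $\pi(A)$ determines the Hermitian Gram matrix of $C1,Ci,Cj,Ck$, as well as the $e$-component of $A$. Two lists of vectors in $\mathbb C^3$ with the same Gram matrix differ by an element of $U(3)$. ∎

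The action on $N$ is not everywhere free, so Theorem 1.2 puts a structure only on $N^\circ/K$. The next theorem shows that this structure extends over $\mathcal M(1,1,1)$ as that of the required orbifold.

**Theorem 2.5.** *The map $g\mapsto gA_0$ induces a homeomorphism $\mathbb Z_3\backslash G_2/Sp(1)\to\mathcal M(1,1,1)$. The open set $N^\circ/K$ is dense, and over it this map is an isomorphism of 3-Sasakian manifolds.*

**Proof.** The map is well defined by (2.1) and (2.3). It is continuous and both spaces are compact Hausdorff, so for the first claim we need only bijectivity.

*Surjectivity.* Given $A\in N$, the vector $\pi(A)$ lies in $S^6$, so there is $g\in G_2$ with $g^{-1}e=\pi(A)$. By (2.3) and Lemma 2.4(ii),
$$A\in U(3)gA_0\subset U(1)\,G_2A_0.$$

*Injectivity.* Suppose that $g'A_0$ and $A=gA_0$ lie in one $K$-orbit. After multiplying $g'$ on the right by an element of $Sp(1)$, we have $g'A_0=zA$ with $z\in U(1)$.

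If $b=0$, then $zA=AL_\lambda=g\sigma(\lambda,1)A_0$ for some $\lambda$. Since $\ell\mathbb H$ generates $\mathbb O$, it follows that $g'=g\sigma(\lambda,1)$.

If $b\ne0$, applying $\pi$ gives $g'^{-1}e=g^{-1}e$, so $s=g'g^{-1}\in SU(3)$. The maps $s$ and $z$ agree on $V$ and commute with $X$. Hence they agree on $V+XV=\mathbb R^7$. Thus $z\in\mathbb Z_3$ and $g'=zg$.

*The free locus.* If $b=0$, a circle in $K$ fixes $A$. If $b\neq0$ and $zA=AL_\lambda$, then $b=(zA)^Te=\bar\lambda b$. So $\lambda=1$, and then $z=1$ on $V+XV=\mathbb R^7$. Hence $N^\circ=\{b\ne0\}$. Its preimage in $G_2/Sp(1)$ is the dense open set $W$ defined by $g^{-1}e\notin\operatorname{Im}\mathbb H$, and $\mathbb Z_3$ acts freely on $W$.

*The structure.* The generator of $t\mapsto\sigma(1,\exp tq)$ is $Y_q=-A_0R_qA_0^T$. By (1.3), the pull-back of $\eta_q$ under $g\mapsto gA_0$ is the left-invariant form
$$Y\mapsto\tfrac14\operatorname{tr}(A_0^TYA_0R_q)=-\tfrac14\operatorname{tr}(YY_q).\tag{2.6}$$
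The elements $Y_i,Y_j,Y_k$ are orthonormal for the invariant inner product $-\frac14\operatorname{tr}(YY')$. So the forms (2.6) are the homogeneous contact forms, and the smooth map $W\to N^\circ/K$ of 11-manifolds preserves all three contact forms.

The induced map of cones therefore preserves the Kähler forms $\omega_q=\frac12d(r^2\eta_q)$. As these are non-degenerate, it is a local diffeomorphism. It is also a local isometry, since a hyperkähler metric equals $\pm\omega_i\omega_j^{-1}\omega_k$ when the forms are viewed as maps from vectors to covectors. Thus the bijection $\mathbb Z_3\backslash W\to N^\circ/K$ is a 3-Sasakian isomorphism. ∎

## 3. The Weighted Quotients

This section is independent of Section 2, and $n$ may be 7 or 8.

**Definition 3.1.** *We call $\mathbf p$ admissible if the weights of the four blocks are non-negative and distinct, and $\gcd(p_i\pm p_j,\,p_i\pm p_k)=1$ for any three blocks $i<j<k$ and all signs.*

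For $n=7$ the triples containing $p_0=0$ say that $p_1,p_2,p_3$ are pairwise coprime, and the remaining triple gives the other condition of Theorem A. So the hypotheses of Theorems A and D each imply that $\mathbf p$ is admissible.

**Theorem 3.2.** *If $\mathbf p$ is admissible, then $K$ acts freely on $N(\mathbf p)$.*

**Proof.** Suppose that $gA=AL_\lambda$, where $g=\exp(tX)$. Then $g^{-1}A=AL_{\bar\lambda}$, so
$$(g+g^{-1})A=2\operatorname{Re}(\lambda)\,A.$$
On $P_i$ the operator $g+g^{-1}$ is the scalar $2\cos p_it$. Hence $V$ lies in the sum of the blocks for which $\cos p_it=\operatorname{Re}\lambda$.

There are at least three such blocks. Otherwise, having dimension 4, $V$ would equal a sum $P_i\oplus P_j$ of two planes. It would then be $X$-invariant, so $XA=AL_a$ and $X^2=-|a|^2$ on $V$. This gives $p_i^2=p_j^2$, a contradiction.

Thus $\cos p_it=\cos p_jt=\cos p_kt$ for some $i<j<k$. For suitable signs, both $(p_i\pm p_j)t$ and $(p_i\pm p_k)t$ lie in $2\pi\mathbb Z$. The two integer coefficients are coprime, so $t\in2\pi\mathbb Z$. Then $g=1$ and $\lambda=1$. ∎

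The set $N(\mathbf p)$ is compact, and it is non-empty by Lemma 1.4. By Theorems 1.2 and 3.2, for admissible $\mathbf p$ the quotient $\mathcal M(\mathbf p)$ is a compact 3-Sasakian manifold of dimension $4n-17$. Its leaf spaces are the reductions of $\mathbb{CP}^{2n-1}$ and $\mathbb{HP}^{n-1}$. Taking $n=7$ and adding Theorem 2.5 completes the proof of Theorem A.

## 4. The 15-Dimensional Quotients

Taking $n=8$ in Section 3 proves Theorem D except for its last sentence. The additional hypothesis $\gcd(p_i,p_j,p_k)=1$ stated in [BGP] follows from ours. For $\mathbf p=(1,1,1,1)$ we adapt Section 2.

Identify $\mathbb R^8$ with $\mathbb O$ so that $X=X_e$, where now $X_vw=wv$ for $v\in\operatorname{Im}\mathbb O$. The group $\mathrm{Spin}(7)$ consists of the $g\in SO(8)$ such that $gX_vg^{-1}=X_{\chi(g)v}$ for some $\chi(g)\in SO(7)$ and all $v$. The map $\chi$ is the double covering, and the stabilizer of $e$ under $\chi$ is $SU(4)$ [HL]. The product formula shows that $\mathrm{Spin}(7)$ contains the maps
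$$\sigma(\kappa,\lambda,\mu):x+\ell y\mapsto\kappa x\bar\lambda+\ell(\lambda y\bar\mu),\qquad \chi(\sigma):a+\ell b\mapsto\lambda a\bar\lambda+\ell(\kappa b\bar\mu),$$
for unit quaternions $\kappa,\lambda,\mu$. The $\sigma(1,1,\mu)$ form a long root subgroup, whose connected centralizer is $\mathrm{Spin}(4)=\{\sigma(\kappa,\lambda,1)\}$.

With $A_0x=\ell x$ as before, we have $A_0^TX_vA_0=L_a$ and $\sigma(\kappa,\lambda,1)A_0=A_0L_\lambda$. If $g\in\mathrm{Spin}(7)$ fixes $A_0$, the first identity shows that $\chi(g)$ fixes $\operatorname{Im}\mathbb H$ pointwise. Hence $g=\sigma(\kappa,1,\mu)$, and then $\mu=1$. It follows that
$$g'A_0\in gA_0L_{Sp(1)}\iff g'\in g\,\mathrm{Spin}(4).\tag{4.1}$$

**Theorem 4.2.** *The map $g\mapsto gA_0$ induces a homeomorphism $\mathbb Z_2\backslash\mathrm{Spin}(7)/\mathrm{Spin}(4)\to\mathcal M(1,1,1,1)$. It is an isomorphism of 3-Sasakian manifolds over the dense open set where $K/\{\pm(1,1)\}$ acts freely.*

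**Proof.** For $A\in N$, formula (1.5) gives $|Bx|^2=(1-|a|^2)|x|^2$. So either $|a|=1$ and $XA=AL_a$, or $|a|<1$ and $V+XV=\mathbb R^8$. The Hermitian Gram matrix of $A1,Ai,Aj,Ak$ depends only on $a$, so $a$ determines the $U(4)$-orbit of $A$.

Each $gA_0$ lies in $N$, and its invariant $a$ is the $\operatorname{Im}\mathbb H$-component of $\chi(g)^{-1}e$. This takes every value in the closed unit ball. Hence $N=U(1)\,\mathrm{Spin}(7)A_0$.

Suppose that $g'A_0=zA$, where $A=gA_0$ and $z\in U(1)$. If $|a|=1$, then $zA=AL_\lambda$ for some $\lambda$, and (4.1) gives $g'\in g\,\mathrm{Spin}(4)$.

If $|a|<1$, note that the unit vectors $\chi(g)^{-1}e$ and $\chi(g')^{-1}e$ have the same $\operatorname{Im}\mathbb H$-component. Multiplying $g$ on the right by a suitable $\sigma(\kappa,1,1)$ makes them equal without changing $A$. Then $g'g^{-1}\in SU(4)$ agrees with $z$ on $V+XV=\mathbb R^8$. So $g'=zg$ with $z\in U(1)\cap SU(4)=\mathbb Z_4$.

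We obtain a continuous bijection, hence a homeomorphism, from $\mathbb Z_4\backslash\mathrm{Spin}(7)/\mathrm{Spin}(4)$ onto $\mathcal M(1,1,1,1)$. The central element $-1=\sigma(1,-1,1)$ lies in $\mathrm{Spin}(4)$, so $\mathbb Z_4$ acts through $\mathbb Z_2$.

If $|a|=1$, a circle in $K$ fixes $A$. If $|a|<1$, then $V$ is not $X$-invariant, so $z=\cos t+X\sin t$ preserves $V$ only when $z=\pm1$. The stabilizer of $A$ is then $\{\pm(1,1)\}$. Thus the free locus is $\{|a|<1\}$, whose preimage in $\mathrm{Spin}(7)$ is open and dense. Finally, $-A_0R_qA_0^T$ generates $t\mapsto\sigma(1,1,\exp tq)$. So (2.6) and the argument following it apply unchanged. ∎

This completes the proof of Theorem D.
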